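\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
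\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{Canonical bases and relative categoricity of beautiful pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ben Yaacov, Berenstein \& Henson characterised the strongly finitely based (SFB) theories among the $\aleph_0$-categorical stable ones.
  We extend their criterion in several ways.
  \begin{itemize}
  \item We characterise SFB among all stable theories, using an open mapping theorem for the topology of convergence of canonical bases.
  \item We determine when the theory of beautiful pairs is $\aleph_0$-categorical over the predicate, either exactly or up to small perturbations.
  \item We prove the conjecture of Hanson \& Ibarlucía on beautiful pairs of randomisations of disintegrated theories, and obtain the optimal constant in their converse.
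  \end{itemize}
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper starts from a theorem of Ben Yaacov, Berenstein \& Henson \cite{BBH}.
They call a stable continuous theory $T$ \emph{strongly finitely based} (SFB) if types over a model converge in distance as soon as their canonical bases converge.
They prove that the theory $T_P$ of beautiful pairs is $\aleph_0$-categorical if and only if $T$ is both $\aleph_0$-categorical and SFB.
This leaves two matters open.
First, the criterion does not detect SFB unless $T$ is $\aleph_0$-categorical.
Second, in natural examples such as $L^p$ lattices, $T_P$ is categorical only up to small perturbations of the predicate, and the criterion does not detect this either.

Later work has concerned the second point.
It was conjectured in \cite{BBH} that $T_P$ is approximately $\aleph_0$-categorical whenever $T$ is $\aleph_0$-categorical and $\aleph_0$-stable.
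Ibarlucía \cite{Iba} showed that for the randomisation $T^R$ of a theory with non compact models, $(T^R)_P$ is never $\aleph_0$-categorical.
Hanson \& Ibarlucía \cite{HI} then refuted the conjecture: for classical $\aleph_0$-categorical $\aleph_0$-stable $T$, approximate categoricity of $(T^R)_P$ forces $T$ to be disintegrated.
They conjectured the converse, and proved it for the pure set and for structures obtained from it by direct products, wreath products and finite index supergroups.

\medskip

In Section~\ref{sec:Open} we prove that in every stable theory, forgetting variables is an open map for the canonical base topology $\sT_\Cb$ over a separable model.
We also introduce a distance $u$ between types over a model $N$, which allows the realisations and all the points of $N$ to move by a small amount.
Its topology $\sT_u$ lies between $\sT_\Cb$ and the usual metric topology $\sT_d$.

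Sections \ref{sec:Rich} and~\ref{sec:Pairs} contain the general criterion.
Roughly speaking, an extension $M \succeq N$ is \emph{rich} if the types it realises over $N$ are $\sT_\Cb$-dense, and $T$ is \emph{approximately SFB} if $\sT_\Cb$-dense sets of types are $u$-dense (Definitions \ref{dfn:Rich} and~\ref{dfn:ASFB}).
The theory $T_P$ is \emph{$\aleph_0$-categorical over $P$} if every isomorphism between the small models of two separable pairs lifts to the pairs (Definition~\ref{dfn:OverP}).

\begin{thmA}
  Let $T$ be any stable theory.
  \begin{enumerate}
  \item $T$ is SFB if and only if any two separable rich extensions of a separable model $N$ are isomorphic over $N$.
  \item $T$ is approximately SFB if and only if any two such extensions admit isomorphisms which move the points of $N$ arbitrarily little, uniformly on $N$.
  \item $T_P$ is (approximately) $\aleph_0$-categorical over $P$ if and only if $T$ is (approximately) SFB and does not have the finite cover property.
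  \end{enumerate}
\end{thmA}

For $\aleph_0$-categorical $T$, the exact version of (iii) is the criterion of \cite{BBH}, see Corollary~\ref{cor:Categorical}.
In Section~\ref{sec:Random} we use the approximate version to prove the conjecture of \cite{HI}, in a stronger form.

\begin{thmB}
  Let $T$ be a classical $\aleph_0$-categorical $\aleph_0$-stable theory with infinite models.
  If $T$ is disintegrated then $(T^R)_P$ is approximately $\aleph_0$-categorical, and is even so over $P$.
  Otherwise, $(T^R)_P$ has two separable models which are not $\varepsilon$-isomorphic for any $\varepsilon < 1$.
\end{thmB}

The constant $1$ is the diameter of the models, so it cannot be improved.
In \cite{HI} it is obtained for vector spaces, while the general bound there is $1/2n$, for a non disintegrated strictly minimal set interpreted on $n$-tuples.

\medskip

Theories are complete, in a countable one-sorted continuous language, with metric bounded by $1$, and $T$ is always stable.
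Models are elementary substructures of a monster model $\fM$, and finite tuples carry the maximum distance.
As in \cite{BBH}, every definable predicate is called a formula.
We use \cite{BU} for continuous logic and stability, and \cite{Pil96} for classical geometric stability theory.

\section{Convergence of canonical bases and restriction of types}
\label{sec:Open}

Let $N$ be a model and $\bar x$ a finite or countable tuple of variables.
For $p \in \tS_{\bar x}(N)$ and a formula $\varphi(\bar x,\bar y)$, the map $\bar c \mapsto \varphi(\bar x,\bar c)^p$ is given by a formula $d_p\varphi(\bar y)$ over $N$.
The non forking extension $p|N'$ of $p$ to $N' \succeq N$ is the one with the same definitions.
The distance between the $\varphi$-canonical bases of two types is
\[
  \rho_\varphi(p,q) = \sup_{\bar c \in N} \, \bigl| \varphi(\bar x,\bar c)^p - \varphi(\bar x,\bar c)^q \bigr|.
\]
As $\varphi$ ranges over the formulae without parameters in finitely many variables, these pseudo-metrics define the \emph{canonical base topology} $\sT_\Cb$ of \cite{BBH}.
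A countable dense set of formulae suffices, so $\sT_\Cb$ is metrisable.
It refines the logic topology.

For a formula $\chi(\bar x,\bar y)$ over $N$, with $\bar y$ finite and possibly empty, put
\[
  \chi^N(\bar a) = \sup_{\bar c \in N} \chi(\bar a,\bar c).
\]
We also view this as a function of $\tp(\bar a/N)$.

\begin{lem}
  \label{lem:Basic}
  \begin{enumerate}
  \item The functions $\chi^N$ are $\sT_\Cb$-continuous.
    Every $\sT_\Cb$-neighbourhood of $p$ contains a set $\{\chi^N < 1\}$ with $\chi^N(p) = 0$.
  \item The map $p \mapsto p|N'$ preserves every $\rho_\varphi$ and, for finite $\bar x$, the distance $d$.
  \item If $N$ is separable then $\sT_\Cb$ is Polish.
  \end{enumerate}
\end{lem}
\begin{proof}
  Continuity is clear when $\chi$ has finitely many parameters, and passes to uniform limits.
  For the neighbourhood given by $\varphi_1,\ldots,\varphi_k$ and $\varepsilon$, take $\chi = \varepsilon^{-1} \max_i | \varphi_i(\bar x,\bar y_i) - d_p\varphi_i(\bar y_i) |$.

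  For (ii), the value $\sup_{\bar y} |d_p\varphi - d_q\varphi|$ is the same in $N$ and in $N'$.
  Also, a pair of realisations witnessing $d(p,q)$ can be taken independent from $N'$ over $N$.

  For (iii), the definitions $d_p\varphi$ lie in a separable space of formulae over $N$, so $\sT_\Cb$ is separable.
  A sequence which is Cauchy for every $\rho_\varphi$ has a limit in the logic topology, and converges to it in every $\rho_\varphi$.
\end{proof}

The next lemma is a familiar device of stability theory: domination can be arranged by enlarging the base.

\begin{lem}
  \label{lem:Domination}
  Let $N$ be separable and let $\bar a$, $\bar b$ be countable tuples.
  There is a separable $N_1 \succeq N$ such that $\bar b \ind_N N_1$ and, for every model $N_2 \succeq N_1$,
  \[
    \bar b \ind_{N_1} N_2 \quad \Longrightarrow \quad \bar a \bar b \ind_{N_1} N_2.
  \]
\end{lem}
\begin{proof}
  Suppose not.
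  By finite character, a failure of the implication is always witnessed by a separable $N_2$.
  Using transitivity, and taking closures of unions at limit stages, we build a chain $(K_\alpha)_{\alpha < \omega_1}$ of separable models with $K_0 = N$ and $\bar b \ind_N K_\alpha$, such that $\tp(\bar a\bar b/K_{\alpha+1})$ forks over $K_\alpha$.
  The type of $\bar a\bar b$ over the union is definable over a countable set, hence over some $K_\alpha$.
  This is a contradiction.
\end{proof}

\begin{thm}
  \label{thm:Open}
  Let $N$ be separable and let $\bar x$, $\bar w$ be at most countable.
  Then the restriction map $\tS_{\bar x\bar w}(N) \to \tS_{\bar w}(N)$ is continuous and open for $\sT_\Cb$.
\end{thm}
\begin{proof}
  Continuity is clear.
  Let $p(\bar x,\bar w)$ extend $q(\bar w)$, and let $q_k \to q$ in $\sT_\Cb$.
  We need extensions $p_k$ of $q_k$ such that $p_k \to p$ in $\sT_\Cb$.

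  Let $\bar a\bar b \vDash p$, take $N_1$ as in Lemma~\ref{lem:Domination}, and let $t = \tp(\bar a\bar b/N_1)$.
  Then $t$ extends $q|N_1$, and $q_k|N_1 \to q|N_1$ in $\sT_\Cb$.
  The logic topologies over $N_1$ are metrisable.
  Restriction is open for them, since it maps $\{\psi < 1\}$ onto $\{\inf_{\bar x} \psi < 1\}$.
  Hence there are $t_k \in \tS_{\bar x\bar w}(N_1)$ extending $q_k|N_1$ such that $t_k \to t$ in the logic topology.
  We claim that $t_k \to t$ in $\sT_\Cb$.
  The restrictions $p_k$ of the $t_k$ to $N$ are then as required.

  If the claim fails, there are a formula $\varphi$, some $\varepsilon > 0$, tuples $\bar c_k \in N_1$ and a non principal ultrafilter $\sU$ on $\bN$ such that
  \begin{equation}
    \label{eq:Gap}
    \lim_\sU \, \bigl| \varphi(\bar x\bar w,\bar c_k)^{t_k} - d_t\varphi(\bar c_k) \bigr| \geq \varepsilon.
  \end{equation}
  Realise $t_k$ by $\bar a_k\bar b_k$ in a model $M \succeq N_1$, and let $\bar a^*$, $\bar b^*$, $\bar c^*$ be the classes of our three sequences in $M^\sU$.
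  Then $\bar a^*\bar b^* \vDash t$.
  For every formula $\psi$ and every $\bar e = [\bar e_k] \in N_1^\sU$, convergence of $q_k|N_1$ in $\rho_\psi$ gives
  \[
    \psi(\bar b^*,\bar e) = \lim_\sU \psi(\bar b_k,\bar e_k) = \lim_\sU d_q\psi(\bar e_k) = d_q\psi(\bar e).
  \]
  Thus $\bar b^* \ind_{N_1} N_1^\sU$.
  The implication in Lemma~\ref{lem:Domination} holds for every realisation of $t$, so $\bar a^*\bar b^* \ind_{N_1} N_1^\sU$.
  Therefore $\varphi(\bar a^*\bar b^*,\bar c^*) = d_t\varphi(\bar c^*)$, contradicting \eqref{eq:Gap}.
\end{proof}

We shall treat the distance between types and its perturbed version together.

\begin{dfn}
  Fix a model $N$.
  For finite tuples of equal length and $r,s \geq 0$, write $\bar a \sim_{r,s} \bar b$ if some automorphism $g$ of $\fM$ satisfies
  \[
    \sup_{c \in N} d(gc,c) \leq r \qquad \text{and} \qquad d(g\bar a,\bar b) \leq s.
  \]
  This depends only on the types of $\bar a$ and $\bar b$ over $N$.
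  For $\lambda \in \{0,1\}$ and $p,q \in \tS_m(N)$ let
  \[
    d_\lambda(p,q) = \inf \{ s : p \sim_{\lambda s,s} q \}.
  \]
  Thus $d_0$ is the usual distance $d$.
  We call $u = d_1$ the \emph{uniform distance}.
\end{dfn}

Each $\sim_{r,s}$ is symmetric, and $\bar a \sim_{r,s} \bar b \sim_{r',s'} \bar c$ implies $\bar a \sim_{r+r',s+s'} \bar c$.
By compactness, $\{(p,q,r,s) : p \sim_{r,s} q\}$ is closed for the logic topology.
In particular, closed $d_\lambda$-balls are $\sT_\Cb$-closed.
If $g$ witnesses $\bar a \sim_{s,s} \bar b$ with $s$ small, then $\varphi(\bar a,\bar c) = \varphi(g\bar a,g\bar c)$ is close to $\varphi(\bar b,\bar c)$, uniformly in $\bar c \in N$.
It follows that $u \leq d$ is a metric, and that
\[
  \sT_\Cb \subseteq \sT_u \subseteq \sT_d.
\]

\section{SFB theories and rich extensions}
\label{sec:Rich}

Given a model $N$, a finite (possibly empty) tuple $\bar b$ and $m \leq \omega$, consider the fibre
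\[
  F_m(\bar b) = \bigl\{ \tp(\bar a\bar b/N) : \bar a \in \fM^m \bigr\}.
\]
It is a closed set of types, and we equip it with the induced topologies and distances.

\begin{dfn}
  \label{dfn:Rich}
  An extension $M \succeq N$, or the pair $(M,N)$, is \emph{rich} if for all finite $\bar b \in M$ and $m < \omega$, the set $\{ \tp(\bar a\bar b/N) : \bar a \in M^m \}$ is $\sT_\Cb$-dense in $F_m(\bar b)$.
\end{dfn}

For a formula $\chi(\bar x,\bar w,\bar y)$ in finitely many variables, put
\[
  \chi^*(\bar b) = \inf_{\bar a \in \fM} \chi^N(\bar a,\bar b),
  \qquad
  \chi_k(\bar b) = \sup_{\bar c_1,\ldots,\bar c_k \in N} \, \inf_{\bar x} \, \max_{i \leq k} \chi(\bar x,\bar b,\bar c_i).
\]
By compactness, $\chi_k$ increases to $\chi^*$.
Hence $\chi^*$ is a $\sT_\Cb$-lower semi-continuous function of $\tp(\bar b/N)$.
By Lemma~\ref{lem:Basic}(i), $M$ is rich if and only if
\begin{equation}
  \label{eq:Rich}
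  \inf_{\bar a \in M} \chi^N(\bar a,\bar b) = \chi^*(\bar b) \qquad \text{for all $\chi$ and all $\bar b \in M$}.
\end{equation}
Parameters from $N$ can be absorbed in $\bar b$, so we may restrict to $\chi$ without parameters.
By uniform continuity, it is enough to let $\chi$ range over a fixed countable dense set of formulae, and $\bar b$ over a dense subset of $M$.
When $\bar y$ is empty, \eqref{eq:Rich} is the Tarski--Vaught test.
Consequently, every closed \emph{set} $M \supseteq N$ satisfying \eqref{eq:Rich} is a rich extension.

Theorem~\ref{thm:Open} allows us to omit types in rich extensions.

\begin{lem}
  \label{lem:Omit}
  Let $N$ be separable, $m < \omega$, and let $Z$ be closed and nowhere dense in $(F_m(\bar b),\sT_\Cb)$.
  Then $N$ has a separable rich extension $M$ containing $\bar b$ such that $\{ \bar a \in M^m : \tp(\bar a\bar b/N) \notin Z \}$ is dense in $M^m$.
\end{lem}
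\begin{proof}
  We use the Baire Category Theorem in the Polish space $X = (F_\omega(\bar b),\sT_\Cb)$, whose points we write as $\tp\bigl( (a_i)_i \, \bar b/N \bigr)$.
  For an $m$-tuple $I$ of distinct indices, the corresponding projection $X \to F_m(\bar b)$ is continuous and open, since it is the restriction of the map of Theorem~\ref{thm:Open} to a full preimage.
  Thus the condition $\tp(\bar a_I\bar b/N) \notin Z$ defines a dense open subset of $X$.

  Fix a countable dense $N_0 \subseteq N$.
  Let $\chi$ belong to our countable set of formulae, which we take to include the distances $d(\bar x,\bar w)$.
  Let $j \geq 1$, and let $\bar v$ be a finite tuple each of whose entries is a specified $a_i$, a coordinate of $\bar b$, or a member of $N_0$.
  Consider the requirement
  \[
    \chi^N(\bar a_I,\bar v) < \chi^*(\bar v) + 1/j \quad \text{for some tuple $I$ of distinct indices}.
  \]
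  It is open, because $\chi^N$ is continuous and $\chi^*$ is lower semi-continuous.
  It is dense, because $X$ has a basis of open sets each involving only finitely many $a_i$, and we may choose $I$ and $\bar a_I$ using fresh indices.

  Take $(a_i)_i$ meeting all these countably many conditions, and let $M$ be the closure of $\{a_i\}_i \cup N_0 \cup \bar b$.
  Then \eqref{eq:Rich} holds.
  The requirements for $\chi = d(\bar x,\bar w)$ show that the tuples $\bar a_I$ are dense in $M^m$.
\end{proof}

The following argument is modelled on Ben Yaacov's Ryll-Nardzewski Theorem up to perturbation \cite{Ben08}.
Here the Polish topology $\sT_\Cb$ replaces the compact logic topology, and the class of structures is not assumed to be elementary.

\begin{prp}
  \label{prp:RN}
  Let $N$ be separable and $\lambda \in \{0,1\}$.
  The following are equivalent:
  \begin{enumerate}
  \item For all finite $\bar b$ and $m < \omega$, every $\sT_\Cb$-dense subset of $F_m(\bar b)$ is $d_\lambda$-dense there.
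  \item For any two separable rich extensions $M$, $M'$ of $N$ and every $\varepsilon > 0$, there is an isomorphism $\sigma\colon M \to M'$ with $d(\sigma c,c) \leq \lambda\varepsilon$ for all $c \in N$.
  \end{enumerate}
\end{prp}
\begin{proof}
  Assume (i).
  We first describe one step of a back-and-forth.
  Suppose that $\bar a \in M$ and $\bar b \in M'$, and that $g$ witnesses $\bar a \sim_{r,s} \bar b$.
  Let $a \in M$ and $s' > 0$.
  By (i) and richness of $M'$, there are $\bar b',b' \in M'$ such that
  \[
    (g\bar a,ga,\bar b) \sim_{\lambda s',s'} (\bar b',b',\bar b).
  \]
  Then $\bar a a \sim_{r+\lambda s',s'} \bar b'b'$, and $d(\bar b',\bar b) \leq d(g\bar a,\bar b) + 2s' \leq s + 2s'$.
  The same holds with $M$ and $M'$ exchanged.

  Put $s_k = 2^{-k}\varepsilon$.
  Starting from the empty tuples, we obtain $k$-tuples $\bar a^k \in M$ and $\bar b^k \in M'$ with
  \[
    \bar a^k \sim_{\lambda(s_1+\cdots+s_k),\,s_k} \bar b^k.
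  \]
  In passing from $k$ to $k+1$, the old coordinates move by at most $2s_k$, and the new coordinate on one side is ours to prescribe.
  We prescribe each member of a countable dense subset of $M$, and of one of $M'$, infinitely often.
  The coordinates then converge to dense sequences $(a_i)$ in $M$ and $(b_i)$ in $M'$, and $a_{<k} \sim_{\lambda\varepsilon,0} b_{<k}$ for all $k$.
  In particular, $a_i \mapsto b_i$ is elementary, and extends to an isomorphism $\sigma$.
  For $c \in N$ we have $|d(a_i,c) - d(b_i,c)| \leq \lambda\varepsilon$.
  Letting $a_i$ approach $c$ gives $d(\sigma c,c) \leq \lambda\varepsilon$.

  Now assume that (i) fails.
  Then there are $p = \tp(\bar a_0\bar b/N)$ and $\delta > 0$ such that the closed set $Z = \{ q \in F_m(\bar b) : d_\lambda(p,q) \leq 3\delta \}$ is nowhere dense for $\sT_\Cb$.
  Let $M$ be given by Lemma~\ref{lem:Omit}.
  Since $d_\lambda \leq d$,
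  \begin{equation}
    \label{eq:Far}
    d_\lambda\bigl( p, \tp(\bar a\bar b/N) \bigr) \geq 3\delta \qquad \text{for all } \bar a \in M^m.
  \end{equation}
  Construct a countable set $D$, containing a dense subset of $N$, by closing under two operations.
  First, add approximate witnesses for \eqref{eq:Rich}.
  Second, whenever $\bar b' \in D$ and $\bar b \sim_{\lambda\delta,\delta} \bar b'$, choose a witness $g$ and add $\bar a' = g\bar a_0$, so that $\bar a_0\bar b \sim_{\lambda\delta,\delta} \bar a'\bar b'$.
  The closure $M'$ of $D$ is a separable rich extension of $N$.

  Suppose that an isomorphism $\sigma\colon M \to M'$ moves the points of $N$ by at most $\lambda\delta$.
  Choose $\bar b' \in D$ within $\delta$ of $\sigma\bar b$.
  Then $\bar b \sim_{\lambda\delta,\delta} \bar b'$, so for some $\bar a' \in D$,
  \[
    (\bar a_0,\bar b) \sim_{\lambda\delta,\delta} (\bar a',\bar b') \sim_{\lambda\delta,\delta} (\sigma^{-1}\bar a',\bar b).
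  \]
  This contradicts \eqref{eq:Far}, so (ii) fails.
\end{proof}

Recall that $T$ is SFB when $\sT_\Cb = \sT_d$ on $\tS_m(N)$ for every model $N$ and every $m < \omega$.

\begin{lem}
  \label{lem:SFB}
  The theory $T$ is SFB if and only if condition (i) of Proposition~\ref{prp:RN} holds with $\lambda = 0$ for every separable $N$.
\end{lem}
\begin{proof}
  Left to right is immediate.
  For the converse, let $N$ be separable, $p \in \tS_m(N)$ and $\varepsilon > 0$.
  The complement of the open $d$-ball $B(p,\varepsilon)$ is not $d$-dense, so it is not $\sT_\Cb$-dense.
  Thus $B(p,\varepsilon)$ contains a non empty $\sT_\Cb$-open set $U$.
  By Theorem~\ref{thm:Open}, the set
  \[
    V = \bigl\{ \tp(\bar a'/N) : d(\bar a,\bar a') < \varepsilon \text{ for some $\bar a$ with } \tp(\bar a/N) \in U \bigr\}
  \]
  is $\sT_\Cb$-open, and $p \in V \subseteq B(p,2\varepsilon)$.
  Therefore $\sT_\Cb = \sT_d$ over $N$.

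  Over an arbitrary model, the terms and the limit of a $\sT_\Cb$-convergent sequence are all definable over one separable submodel, and we conclude by Lemma~\ref{lem:Basic}(ii).
\end{proof}

It is this form of SFB that we perturb.

\begin{dfn}
  \label{dfn:ASFB}
  We call $T$ \emph{approximately SFB} if for every separable $N$, finite $\bar b$ and $m < \omega$, every $\sT_\Cb$-dense subset of $F_m(\bar b)$ is $u$-dense there.
\end{dfn}

This holds in particular if $\sT_\Cb = \sT_u$ on $\tS_m(N)$ for all $m < \omega$ and separable $N$.
Proposition~\ref{prp:RN} and Lemma~\ref{lem:SFB} now give the first two parts of Theorem~A.

\begin{thm}
  \label{thm:Rich}
  A stable theory is SFB if and only if any two separable rich extensions of a separable model $N$ are isomorphic over $N$.
  It is approximately SFB if and only if for any two such extensions and every $\varepsilon > 0$, some isomorphism between them moves no point of $N$ by more than $\varepsilon$.
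  \qed
\end{thm}

\section{Beautiful pairs and the finite cover property}
\label{sec:Pairs}

We view a pair $N \preceq M$ as a structure $(M,N)$ with a predicate $P$ for the distance to $N$.
Such pairs form an elementary class, in which one may quantify over $P$.
A pair is \emph{beautiful} if $N$ is $\aleph_1$-saturated and $M$ realises every type in finitely many variables over $N\bar b$, for all finite $\bar b \in M$.
The common theory of the beautiful pairs is $T_P$.

\begin{dfn}
  \label{dfn:OverP}
  Let $(M,N)$ and $(M',N')$ range over the separable models of $T_P$.
  \begin{enumerate}
  \item $T_P$ is \emph{$\aleph_0$-categorical over $P$} if every isomorphism $f\colon N \to N'$ extends to an isomorphism $M \to M'$.
  \item It is \emph{approximately $\aleph_0$-categorical over $P$} if for every such $f$ and $\varepsilon > 0$ there is an isomorphism $\sigma\colon M \to M'$ with $d(\sigma c,fc) \leq \varepsilon$ for all $c \in N$.
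  \item It is \emph{approximately $\aleph_0$-categorical} if for every $\varepsilon > 0$ there is an \emph{$\varepsilon$-isomorphism} between the two pairs, namely an isomorphism $\sigma\colon M \to M'$ such that $\sigma N$ and $N'$ are at Hausdorff distance at most $\varepsilon$.
  \end{enumerate}
\end{dfn}

The first notion was studied in classical logic by Pillay \cite{Pil83}, and the third is that of \cite{BBH,HI}.
In the first two we may assume, by transport of structure, that $N = N'$ and $f$ is the identity.

\begin{dfn}
  We say that $T$ is \emph{nfcp} (does not have the finite cover property) if for every formula $\varphi(\bar x,\bar y)$ and $\varepsilon > 0$ there is $k$ with the following property.
  For any set $B$ of tuples, if every $k$ of the conditions $\varphi(\bar x,\bar c) \leq 0$, $\bar c \in B$, have a common solution, then all the conditions $\varphi(\bar x,\bar c) \leq \varepsilon$, $\bar c \in B$, have one.
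\end{dfn}

For classical theories this is the usual notion.
The next lemma is a version of Poizat's axiomatisation of $T_P$ \cite{Poi}.
Ben Yaacov \cite{Ben12} gives a metric version in terms of definability of the set of canonical bases.

\begin{lem}
  \label{lem:Axioms}
  If $T$ is nfcp then the models of $T_P$ are exactly the rich pairs.
\end{lem}
\begin{proof}
  Given $\chi$ and $\varepsilon$, apply nfcp to $\chi - r$, for finitely many consecutive multiples $r$ of $\varepsilon$ spanning the range of $\chi$.
  We get $k$ such that $\chi_k \leq \chi^* \leq \chi_k + 2\varepsilon$, whatever $N$ is.
  Both $\chi_k$ and the left hand side of \eqref{eq:Rich} are formulae of the language of pairs.
  Hence the rich pairs form an elementary class.
  It contains the beautiful pairs, and therefore all models of $T_P$.

  Conversely, a rich pair has an $\aleph_1$-saturated elementary extension $(M,N)$, which is again rich.
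  Then $N$ is $\aleph_1$-saturated.
  For $\bar b \in M$ and $p \in F_m(\bar b)$, the conditions $\sup_{\bar y \in P} |\varphi(\bar x,\bar b,\bar y) - d_p\varphi(\bar y)| = 0$ use countably many parameters, and are approximately finitely satisfiable by richness.
  They are thus realised, and $(M,N)$ is beautiful.
\end{proof}

\begin{lem}
  \label{lem:FCP}
  Assume that $T_P$ is approximately $\aleph_0$-categorical over $P$, or that $T$ is $\aleph_0$-categorical.
  Then $T$ is nfcp.
\end{lem}
\begin{proof}
  Suppose that $\varphi$, $\varepsilon$ and sets $B_k$, one for each $k$, witness that nfcp fails.
  By compactness we may take the $B_k$ finite.
  Let $(M_0,N_0)$ be a beautiful pair with all the $B_k$ in $N_0$, and let $(M_1,N_1)$ be its ultrapower by a non principal ultrafilter $\sU$ on $\bN$.
  Let $B$ be the ultraproduct of the $B_k$.
  The conditions $\varphi(\bar x,\bar c) \leq 0$, $\bar c \in B$, are finitely satisfiable, so they extend to a type $p$ over $N_1$.
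  Choose a formula $\psi(\bar y,\bar z)$ and a finite $\bar e = [\bar e_k] \in N_1$ such that $\psi(\bar y,\bar e)$ is uniformly within $\varepsilon/4$ of $d_p\varphi$.
  Put
  \[
    \theta(\bar z) = \inf_{\bar x} \, \sup_{\bar y \in P} \, \bigl| \varphi(\bar x,\bar y) - \psi(\bar y,\bar z) \bigr|.
  \]
  For every $\bar a \in M_1$, choosing coordinate by coordinate, we find $\bar c \in B$ with $\varphi(\bar a,\bar c) \geq \varepsilon$.
  Since $\psi(\bar c,\bar e) \leq \varepsilon/4$, we obtain
  \begin{equation}
    \label{eq:Theta}
    \theta^{(M_1,N_1)}(\bar e) \geq 3\varepsilon/4.
  \end{equation}

  As $N_1$ is $\aleph_1$-saturated, there is a beautiful pair $(M_2,N_1)$.
  It realises $p$, so $\theta^{(M_2,N_1)}(\bar e) \leq \varepsilon/4$.
  Applying Löwenheim--Skolem alternately in $(M_1,N_1)$ and $(M_2,N_1)$, we get separable elementary substructures $(M,N)$ and $(M',N)$ with the same small model, containing $\bar e$.
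  If an isomorphism $\sigma\colon M \to M'$ moves $N$ little enough, then $|\varphi(\sigma\bar a,\bar c) - \varphi(\bar a,\bar c)| \leq \varepsilon/4$ for all $\bar a \in M$ and $\bar c \in N$.
  The two values of $\theta(\bar e)$ would then differ by at most $\varepsilon/4$, which is false.
  So $T_P$ is not approximately $\aleph_0$-categorical over $P$.

  Finally, suppose that $T$ is $\aleph_0$-categorical.
  Then $\tp(\bar e_k)$ converges to $\tp(\bar e)$ in distance along $\sU$, so by saturation of $N_0$ we may assume that $\bar e_k \equiv \bar e$ for all $k$.
  A suitable conjugate of the global non forking extension of $p$ has its $\varphi$-definition within $\varepsilon/4$ of $\psi(\bar y,\bar e_k)$, and its restriction to $N_0$ is realised in $M_0$.
  Hence $\theta^{(M_0,N_0)}(\bar e_k) \leq \varepsilon/4$ for all $k$, contradicting \eqref{eq:Theta}.
\end{proof}

\begin{thm}
  \label{thm:Pairs}
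  Let $T$ be stable.
  Then $T_P$ is $\aleph_0$-categorical over $P$ if and only if $T$ is nfcp and SFB.
  It is approximately $\aleph_0$-categorical over $P$ if and only if $T$ is nfcp and approximately SFB.
\end{thm}
\begin{proof}
  Either form of categoricity implies nfcp, by Lemma~\ref{lem:FCP}.
  Given nfcp, combine Lemma~\ref{lem:Axioms} with Theorem~\ref{thm:Rich}.
\end{proof}

This completes the proof of Theorem~A.
Let us compare it with the criterion of \cite{BBH}.

\begin{cor}
  \label{cor:Categorical}
  Let $T$ be stable and $\aleph_0$-categorical.
  \begin{enumerate}
  \item $T$ is SFB if and only if $T_P$ is $\aleph_0$-categorical over $P$, if and only if $T_P$ is $\aleph_0$-categorical.
  \item $T$ is approximately SFB if and only if $T_P$ is approximately $\aleph_0$-categorical over $P$.
    In this case $T_P$ is approximately $\aleph_0$-categorical.
  \end{enumerate}
\end{cor}
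\begin{proof}
  Here $T$ is nfcp, and the small models of any two separable pairs are isomorphic.
  So Theorem~\ref{thm:Pairs} gives everything except that $\aleph_0$-categoricity of $T_P$ implies SFB, for which we recall the argument of \cite{BBH}.
  Let $p_k \to p$ in $\sT_\Cb$ over $N$.
  By Lemma~\ref{lem:Basic}(ii), we may assume that these types are realised by $\bar a_k$ and $\bar a$ in a beautiful pair $(M,N)$.
  The relation $\bar x \equiv_P \bar x'$ is type-definable, hence definable in $T_P$, and it holds in every limit of the pair types of $(\bar a_k,\bar a)$.
  The distance from $(\bar a_k,\bar a)$ to this relation therefore tends to zero, and so does $d(p_k,p)$.
\end{proof}

\begin{exm}
  The nfcp clause in Theorem~\ref{thm:Pairs} cannot be dropped.
  Let $T$ be the theory of an equivalence relation $E$ with one class of each finite size, which has the finite cover property.
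  Every model contains all the finite classes, so a type over a model is determined by its instances of $E$ and of equality.
  Thus $\sT_\Cb$ is discrete and $T$ is SFB.
  Countable rich extensions are unique, but $T_P$ is not $\aleph_0$-categorical over $P$.
\end{exm}

\begin{exm}
  Let $K_n$, for $n \geq 1$, be a classical countable $\aleph_0$-categorical $\aleph_0$-stable structure of Morley rank $n$, in pairwise disjoint relational languages.
  Let $T$ be the theory of their disjoint union, with a predicate for each $K_n$ and the equivalence relation $E$ whose classes are the $K_n$.
  Every formula belongs to an $\aleph_0$-categorical stable reduct, so $T$ is stable and nfcp.

  The instances of $E$ in a type $p \in \tS_m(N)$ determine which coordinates lie in which $K_n$.
  The type $p$ is then determined by its instances of $E$ and equality, together with its restrictions to the finitely many $K_n$ involved.
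  Each $\mathrm{Th}(K_n)$ is SFB by \cite{BBH}, so $p$ is $\sT_\Cb$-isolated.
  Thus $T$ is SFB and $T_P$ is $\aleph_0$-categorical over $P$.
  Yet $T$ has infinite Morley rank, so it is not even an expansion by constants of an $\aleph_0$-categorical theory.
\end{exm}

\section{Randomisations and the conjecture of Hanson \& Ibarlucía}
\label{sec:Random}

From now on $T$ is a classical $\aleph_0$-categorical $\aleph_0$-stable theory with infinite models, and we apply the preceding sections to its randomisation.
Algebraic closure is taken in $T^{eq}$.
We need the following results of Zilber and of Cherlin, Harrington \& Lachlan.

\begin{fct}[\cite{CHL}, {\cite[Chapter~2]{Pil96}}]
  \label{fct:CHL}
  In $T^{eq}$, let $C$ be a finite set and $a$, $b$ finite tuples.
  \begin{enumerate}
  \item The rank $U(a/C)$ is finite.
  \item $T$ is one-based: $a \ind_{\acl(a) \cap \acl(b)} b$.
  \item If $a \notin \acl(C)$, then some $v \in \acl(Ca) \setminus \acl(C)$ lies in a strongly minimal set defined over $\acl(C)$.
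  \item The geometry over $C$ of a $C$-definable strongly minimal set is either disintegrated, or affine or projective over a finite field.
  \end{enumerate}
\end{fct}

We call $T$ \emph{disintegrated} if only the first case of (iv) occurs.
Each strongly minimal set has an associated strictly minimal set with the same geometry, so these theories form the class $\mathcal D$ of \cite{HI}.
We shall only use that their forking is totally trivial in the sense of Goode \cite{Goo}.
This is known, and we include a short proof.

\begin{lem}
  \label{lem:Trivial}
  Let $T$ be disintegrated, $C$ a finite set and $a$ a finite tuple.
  If $a \ind_C b$ for every element $b$ of a set $A$, then $a \ind_C A$.
\end{lem}
\begin{proof}
  It suffices to show, for finite tuples, that $a \ind_C b$ and $a \ind_C b'$ imply $a \ind_C bb'$.
  Otherwise, by (ii) and (iii) above, $\acl(Ca) \cap \acl(Cbb')$ contains an element $v \notin \acl(C)$ of a strongly minimal set $D$ defined over $\acl(C)$.
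  Since $v \in \acl(Ca)$, it belongs to neither $\acl(Cb)$ nor $\acl(Cb')$.

  Let $C' = \acl(Cb) \cap \acl(Cb')$, so $b \ind_{C'} b'$.
  Take $b_1,\ldots,b_k$, $b'_1,\ldots,b'_k$ independent over $C'$, with $b_i \equiv_{C'} b$ and $b'_j \equiv_{C'} b'$.
  By stationarity there are $v_{ij} \in D$ with $b_ib'_jv_{ij} \equiv_{C'} bb'v$.
  If $j \neq l$, then $b'_l \ind_{C'b_h} b_ib'_j$ and $v_{hl} \notin \acl(C'b_h)$, so $v_{hl} \notin \acl(Cv_{ij})$.
  By symmetry the same holds if $i \neq h$.
  The $v_{ij}$ are thus pairwise independent over $C$, and hence independent, as $D$ is disintegrated.
  They are algebraic over $C$ together with the $b_i$ and $b'_j$, so $k^2 \leq k \bigl( U(b/C) + U(b'/C) \bigr)$.
  This fails for large $k$.
\end{proof}

Let $\Omega = [0,1]$ with the Lebesgue measure.
For a countable $M \vDash T$, let $M^\Omega$ be the space of $M$-valued random variables, with the distance $\bP[f \neq f']$ and a predicate $\bP[\varphi]$ for each formula $\varphi$ of $T$.
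Its theory is $T^R$.
We identify $M$ with the constant random variables, and $M^\Omega$ with the members of $M^{\Omega^2}$ which depend only on the first coordinate.
Using $\aleph_0$-stability, fix countable models $N \preceq M$ of $T$ such that $M$ is $\aleph_0$-saturated over $N$.

\begin{fct}[\cite{BK,Iba}, see {\cite[Section~1.3]{HI}}]
  \label{fct:Random}
  The theory $T^R$ is $\aleph_0$-categorical and stable, and it eliminates quantifiers.
  Both $(M^{\Omega^2},N^\Omega)$ and $(M^{\Omega^2},M^\Omega)$ are models of $(T^R)_P$.
  Moreover, $M^{\Omega^2}$ is $\aleph_0$-saturated over $N^\Omega$: it realises every type in finitely many variables over $N^\Omega$ and finitely many of its own elements.
\end{fct}

\begin{prp}
  \label{prp:Positive}
  If $T$ is disintegrated then $\sT_\Cb = \sT_u$ on $\tS_m(N^\Omega)$ for all $m < \omega$.
\end{prp}
\begin{proof}
  Let $S$ be the countable set $\tS_m(N)$.
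  To an $m$-tuple $\mathbf a$ in $M^{\Omega^2}$ we associate its \emph{kernel} $(\mu_\omega)_{\omega \in \Omega}$, where $\mu_\omega$ is the law on $S$ of $\omega' \mapsto \tp(\mathbf a(\omega,\omega')/N)$.
  For tuples $\mathbf c$ in $N^\Omega$ we have
  \[
    \bP[\varphi(\mathbf a,\mathbf c)] = \int \mu_\omega\bigl( \varphi(\bar x,\mathbf c(\omega)) \bigr) \, d\omega.
  \]
  By Fact~\ref{fct:Random}, every type in $\tS_m(N^\Omega)$ has a kernel and is determined by it.

  Fix a type $p$ with kernel $\mu$, and $\varepsilon > 0$.
  We shall find a $\sT_\Cb$-neighbourhood of $p$ on which $u(p,\cdot) \leq 2\varepsilon$.
  Choose a finite $S_0 \subseteq S$ with $\int \mu_\omega(S_0)\,d\omega > 1-\varepsilon$.
  Choose a finite $C \subseteq N$ such that every $t \in S_0$ is the unique non forking extension of its restriction to $C$.
  By $\aleph_0$-categoricity, the relation $\bar x \ind_C y$ is defined by a formula $\iota(\bar x,y)$ over $C$, and finitely many formulae $\xi_1,\ldots,\xi_l$ isolate the $m$-types over $C$.
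  Consider the following conditions on a type $q$ with kernel $\nu$:
  \begin{gather}
    \label{eq:Indep}
    \inf_{\mathbf c \in N^\Omega} \bP[\iota(\bar x,\mathbf c)]^q > 1-\varepsilon, \\
    \label{eq:Close}
    \sum_{j \leq l} \int \bigl| \mu_\omega(\xi_j) - \nu_\omega(\xi_j) \bigr| \, d\omega < \varepsilon.
  \end{gather}
  The left hand side of \eqref{eq:Indep} is $\sT_\Cb$-continuous, and at $p$ it is at least $\int \mu_\omega(S_0)\,d\omega$.
  Every measurable subset of $\Omega$ is the set where two members of $N^\Omega$ agree.
  Hence the $j$th term of \eqref{eq:Close} is at most $2\rho_\psi(p,q)$, where $\psi$ is $\bP[\xi_j(\bar x) \wedge y = y']$ with $C$ replaced by parameter variables.
  So both conditions hold on a $\sT_\Cb$-neighbourhood of $p$.
  Let $q$ satisfy them.

  We first couple $p$ and $q$.
  Define a probability measure $\pi_\omega$ on $S \times S$ with marginals $\mu_\omega$ and $\nu_\omega$ as follows.
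  For each $j$, give weight $\min(\mu_\omega(\xi_j),\nu_\omega(\xi_j))$ to the product of the two measures conditioned on $\xi_j$, and couple the remaining masses independently.
  This is measurable in $\omega$.
  Fix a realisation in $M$ of each member of $S$, and cut each $\{\omega\} \times \Omega$ into consecutive intervals of lengths $\pi_\omega(t,t')$.
  We obtain $\mathbf a \vDash p$ and $\mathbf b \vDash q$ in $M^{\Omega^2}$, and by \eqref{eq:Close} their values have the same type over $C$ with probability greater than $1-\varepsilon$.
  Call $(\bar a,\bar b) \in M^m \times M^m$ \emph{good} if $\tp(\bar a/N) \in S_0$ and $\bar a \equiv_C \bar b$.
  The value of $(\mathbf a,\mathbf b)$ is good with probability greater than $1-2\varepsilon$.

  Let $(\bar a,\bar b)$ be good, and put $A = \{ c \in N : \bar b \ind_C c \} \supseteq C$.
  Then $\bar a \ind_C A$ by the choice of $C$, and $\bar b \ind_C A$ by Lemma~\ref{lem:Trivial}.
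  By stationarity, $\bar a \equiv_A \bar b$.
  Choose an automorphism $g_{\bar a,\bar b}$ of the monster model of $T$ which fixes $A$ pointwise and sends $\bar a$ to $\bar b$.
  For the other pairs, let $g_{\bar a,\bar b}$ be the identity.
  These automorphisms generate a countable group, which leaves invariant some countable model $M' \succeq M$.
  The formula
  \[
    (\mathbf g f)(\alpha) = g_{\mathbf a(\alpha),\mathbf b(\alpha)} \bigl( f(\alpha) \bigr), \qquad \alpha \in \Omega^2,
  \]
  defines an automorphism $\mathbf g$ of $(M')^{\Omega^2} \succeq M^{\Omega^2}$.
  We have $d(\mathbf g\mathbf a,\mathbf b) \leq 2\varepsilon$.
  For every $\mathbf c \in N^\Omega$, \eqref{eq:Indep} gives
  \[
    d(\mathbf g\mathbf c,\mathbf c) \leq \bP[\neg\iota(\mathbf b,\mathbf c)] < \varepsilon.
  \]
  Therefore $u(p,q) \leq 2\varepsilon$.
\end{proof}

For the converse we use the averaging argument of \cite[Section~2]{HI}.
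The gain in the constant comes from making each point of the geometry algebraic over a single real element, over a base which need not lie in the small model.

\begin{prp}
  \label{prp:Negative}
  Assume that $T$ is not disintegrated, and that $M^{\Omega^2}$ is $\aleph_0$-saturated over $R \preceq M^{\Omega^2}$.
  Then $\sup_{a \in M} d(a,R) = 1$.
\end{prp}
\begin{proof}
  Let $D \subseteq M^{eq}$ be strongly minimal and non disintegrated, defined over a finite $C \subseteq M^{eq}$.
  Pick $v \in D \setminus \acl(C)$, and $a_1,\ldots,a_n \in M$ with $v \in \dcl(a_1,\ldots,a_n)$.
  Let $j$ be least such that $v \in \acl(Ca_1 \ldots a_j)$.
  Adding $a_1,\ldots,a_{j-1}$ to $C$, we have $v \in \acl(Ca_j) \setminus \acl(C)$.
  The geometry of $D$ is still non disintegrated, hence affine or projective.
  Now add to $C$ one element of $D \setminus \acl(Ca_j)$.
  By exchange, we still have $v \notin \acl(C)$.
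  The geometry $G$ of $D$ over $C$, having been localised at a point, is an infinite dimensional projective space over a finite field $\mathbb F$.
  By homogeneity of $M$, for each point $w \in G$ there is a single element $a_w \in M$ with $w \in \acl(Ca_w)$.

  Fix representatives of a dense sequence $(f_i)_i$ in $R$.
  For $\alpha \in \Omega^2$, let $W_\alpha$ be the subspace $G \cap \acl\bigl( C \cup \{f_i(\alpha)\}_i \bigr)$.
  We claim that it almost surely has infinite codimension.
  Given $k$ and $n$, by $\aleph_0$-categoricity there is a formula $\theta_n(\bar x,y_1,\ldots,y_n)$ over $C$ saying that $\bar x$ represents $k$ elements of $D$ which are algebraically independent over $Cy_1 \ldots y_n$.
  The conditions $\bP[\theta_n(\bar x,f_1,\ldots,f_n)] = 1$, $n \in \bN$, are finitely satisfiable, since we may choose $\bar x$ pointwise as a function of the values of finitely many $f_i$.
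  They only involve $R$ and finitely many constants, so they are realised in $M^{\Omega^2}$.
  Thus $W_\alpha$ almost surely has codimension at least $k$, which proves the claim.

  Write $G$ as an increasing union of finite non empty subspaces $G_i$.
  For almost every $\alpha$ and every $k$, the codimension of $W_\alpha \cap G_i$ in $G_i$ is eventually at least $k$, and then $|W_\alpha \cap G_i| \leq |\mathbb F|^{-k} |G_i|$.
  By dominated convergence,
  \[
    \frac{1}{|G_i|} \sum_{w \in G_i} \bP[w \in W_\alpha] = \int \frac{|W_\alpha \cap G_i|}{|G_i|} \, d\alpha \longrightarrow 0.
  \]
  Hence $\inf_w \bP[w \in W_\alpha] = 0$.
  Finally, $f_i(\alpha) = a_w$ implies $w \in W_\alpha$, so $d(a_w,R) \geq 1 - \bP[w \in W_\alpha]$.
\end{proof}

We can now prove Theorem~B.

\begin{thm}
  \label{thm:Random}
  Let $T$ be a classical $\aleph_0$-categorical $\aleph_0$-stable theory with infinite models.
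  The following are equivalent:
  \begin{enumerate}
  \item $T$ is disintegrated.
  \item $\sT_\Cb = \sT_u$ on the spaces of $m$-types over separable models of $T^R$, for all $m < \omega$.
  \item $T^R$ is approximately SFB.
  \item $(T^R)_P$ is approximately $\aleph_0$-categorical over $P$.
  \item $(T^R)_P$ is approximately $\aleph_0$-categorical.
  \item The pairs $(M^{\Omega^2},N^\Omega)$ and $(M^{\Omega^2},M^\Omega)$ are $\varepsilon$-isomorphic for some $\varepsilon < 1$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Every separable model of $T^R$ is isomorphic to $N^\Omega$, so (i) implies (ii) by Proposition~\ref{prp:Positive}.
  That (ii) implies (iii) is immediate.
  Corollary~\ref{cor:Categorical} leads from (iii) to (iv) and from (iv) to (v), and Fact~\ref{fct:Random} from (v) to (vi).

  Assume that (i) fails, and let $\sigma$ be any automorphism of $M^{\Omega^2}$.
  Then Proposition~\ref{prp:Negative} applies to $R = \sigma(N^\Omega)$.
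  Since $M \subseteq M^\Omega$, the Hausdorff distance between $\sigma(N^\Omega)$ and $M^\Omega$ is $1$, and (vi) fails.
\end{proof}

By \cite{Iba}, none of these theories $T^R$ is SFB.
Each of the inclusions $\sT_\Cb \subseteq \sT_u \subseteq \sT_d$ can therefore be strict in an $\aleph_0$-categorical $\aleph_0$-stable theory: the first when $T$ is not disintegrated, and the second when it is.
We do not know whether two of the equivalences above hold beyond randomisations.

\begin{qst}
  Does every approximately SFB theory satisfy $\sT_\Cb = \sT_u$?
  For an $\aleph_0$-categorical stable theory, does approximate $\aleph_0$-categoricity of the theory of beautiful pairs imply approximate $\aleph_0$-categoricity over $P$?
\end{qst}

\end{document}
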